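# A sharp threshold for warm cascades in the forced-dissipated Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the homogeneous Boltzmann equation for hard spheres with a particle source and a bounded, velocity-dependent damping. We assume neither isotropy nor a differential approximation. We prove that a steady state exists if and only if an explicit number θ, fixed by the source and by the shape of the sinks, exceeds one. For θ < 1 the gas runs away: its mass grows linearly at an explicit rate, it concentrates at one velocity, and its temperature decays as an explicit multiple of 1/ln t. For θ > 1 every steady state of large mass is a warm cascade. We obtain its temperature and drift for strong forcing and for a small low-energy sink, and find that both are independent of the forcing amplitude.

## I. INTRODUCTION

A gas that gains particles at some velocities and loses them at others can reach a steady state carrying currents of mass and energy. Wave turbulence suggests that such states are Kolmogorov-Zakharov power laws. For the Boltzmann equation these were found in [1], but their fluxes have the wrong directions [2]. One then expects a *warm cascade* [3], a nearly thermal distribution crossed by small fluxes.

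Proment, Onorato, Asinari and Nazarenko [4] studied isotropic hard spheres forced at an energy $\omega_f$ and removed below $\omega_{\min}$ and above $\omega_{\max}$. From a differential approximation they predicted that the steady states are always warm cascades, with the flux-independent temperature

$$
T=\frac{2\omega_{\max}}{\frac72\ln\frac{\omega_{\max}}{\omega_{\min}}+\ln\frac{\omega_{\max}}{\omega_f}-2\ln\frac92}. \tag{1}
$$

They supported this with simulations, and obtained a similar formula by dimensional analysis in [5]. Israeli and Falkovich [6] have since shown, for waves, that differential models of warm cascades can miss nonlocal effects. Sources and removal also appear in extended kinetic theory, mainly for Maxwell molecules [7]. We know of no earlier criterion for the existence of a steady state with general sources and sinks.

This paper answers three questions for the full collision integral.

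- For which sources and sinks is there a steady state?
- What does the gas do when there is none?
- When there is one, is it a warm cascade, and at what temperature?

Isotropy hides the answer to the first question, because the injected momentum must also find a way out. In the regime $\omega_{\min}\ll\omega_f\ll\omega_{\max}$ of (1), a very weak anisotropy of the source is enough to rule out every steady state.

Section II introduces the model and states the results. Section III estimates the exit fluxes of a gas of large mass, Section IV gives the main proofs, and Section V concludes. Supporting calculations are in the Appendices.

## II. THE FORCED-DISSIPATED BOLTZMANN EQUATION

For $f(t,v)\ge0$, $v\in\mathbb R^3$, we study

$$
\partial_tf=Q(f,f)+\eta\,s(v)-D(v)f, \tag{2}
$$

$$
Q(f,f)=\iint|z|\,(f'f_*'-ff_*)\,d\sigma\,dv_*=Q^+-\nu f .
$$

Here $z=v-v_*$, the outgoing velocities are $v',v_*'=(v+v_*\pm|z|\sigma)/2$, and $d\sigma$ is the uniform probability on the sphere. This is Eq. (9) of [4] without isotropy.

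The particle flux is $\eta>0$, and $s$ is a bounded probability density with compact support. Put

$$
v_f=\int sv,\qquad \omega_f=\int s|v|^2,\qquad V(x)=\int s|v-x|^2\ \ge\ V_0:=\omega_f-|v_f|^2>0 .
$$

The damping is measurable, with $0\le D\le D_1$ everywhere and $D\ge D_0>0$ for $|v|\ge R_0$. The *sink* $K$ is the essential support of $D$. We assume $K\ne\mathbb R^3$ and write $r(x)=\operatorname{dist}(x,K)\le R_0$.

Initial data are bounded with compact support, possibly zero. Solutions and steady states are nonnegative and have all moments $m_k=\int\langle v\rangle^kf$ finite, where $\langle v\rangle^2=1+|v|^2$. A Maxwellian is a function $Ae^{-|v-u|^2/T}$. The mass, drift and temperature of $f$ are

$$
\rho=\int f,\qquad u=\frac1\rho\int vf,\qquad T=\frac2{3\rho}\int|v-u|^2f .
$$

### A. The Fjørtoft argument with momentum

Collisions conserve $\phi=(1,v,|v|^2)$, so

$$
\frac d{dt}\int f\phi=\int(\eta s-Df)\,\phi . \tag{3}
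$$

Define

$$
\theta=\min_{x\notin K}\frac{V(x)}{r(x)^2}. \tag{4}
$$

Thus $\theta>1$ means that, for every open ball that misses the sink, the root-mean-square distance of the source from its centre exceeds its radius.

Let $u_*$ be a minimizer and $r_*=r(u_*)$. The collision invariant $\chi=|v-u_*|^2-r_*^2$ is positive almost everywhere on $K$, and $\int s\chi=(\theta-1)r_*^2$. A steady state has $\int Df=\eta$, and hence

$$
0<\int Df\chi=\eta(\theta-1)r_*^2 . \tag{5}
$$

So $\theta>1$ is necessary. For a time-dependent solution the same test function gives

$$
\rho\left(r_*^2-|u-u_*|^2-\tfrac32T\right)\ge\eta(1-\theta)r_*^2\,t-C . \tag{6}
$$

Both facts also hold for the instantaneous filter simulated in [4], with $Df$ replaced by the density of removed particles.

### B. Steady solutions and runaway

Our main result is that this obstruction is the only one, and that (6) is asymptotically an equality.

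**Theorem 1.**

(a) *Equation (2) has a steady state if and only if $\theta>1$.*

(b) *If $\theta>1$, every solution has bounded mass and energy.*

(c) *If $\theta\le1$, every solution satisfies $\rho(t)/t\to\eta(1-\theta)$. If $\theta<1$, the minimizer $u_*$ is unique, and*

$$
u(t)\to u_*,\qquad T(t)\ln t\to r_*^2 .
$$

No parameter is assumed small or large. The threshold depends neither on $\eta$ nor on the strength of the damping.

Consider the sink of [4], $K=\{|v|^2\le a\}\cup\{|v|^2\ge b\}$, with $a=\omega_{\min}$ and $b=\omega_{\max}$. At fixed $|x|$, the function $V-r^2$ is smallest for $x$ parallel to $v_f$. Along that ray it is affine on each half of $[\sqrt a,\sqrt b]$ and positive at both ends. Only the midpoint matters, and

$$
\theta>1\iff \omega_f+\sqrt{ab}>(\sqrt a+\sqrt b)\,|v_f| . \tag{7}
$$

Every isotropic source satisfies (7), while every sufficiently narrow beam injected between the sinks violates it. Moreover (7) requires

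$$
\frac{|v_f|}{\sqrt{\omega_f}}<\sqrt{\frac{\omega_f}{b}}+\sqrt{\frac a{\omega_f}},
$$

so the tolerated anisotropy vanishes as the scales separate.

### C. Warm cascades

**Theorem 2.** *Let $\eta\ge\eta_0>0$. There are constants $C,\rho_0$, depending only on $s,\eta_0,D_0,D_1,R_0$, such that every steady state with $\rho\ge\rho_0$ admits a Maxwellian $M$ with*

$$
\int\langle v\rangle^2(\sqrt f-\sqrt M)^2\le C\eta\rho^{-2/5},\qquad
\Big|\int(DM-\eta s)\phi\Big|\le C\eta\rho^{-1/5}.
$$

The first bound is small compared with the flux $\eta$, and not only with the mass. It therefore controls the tails that lie in the sink and determine the temperature.

**Corollary 3 (strong forcing).** *If $\theta>1$, exactly one Maxwellian $M_*$ satisfies $\int DM_*\phi=\int s\phi$. As $\eta\to\infty$, every steady state obeys*

$$
\int\langle v\rangle^2\,|f/\eta-M_*|\le C\eta^{-1/5}.
$$

**Corollary 4 (small low-energy sink).** *Let $D=\gamma>0$ on $\{|v|^2\le a\}\cup\{|v|^2\ge b\}$ and $D=0$ elsewhere. Fix $s,\eta,\gamma,b$ with $\sqrt b\,|v_f|<\omega_f<b$, and define $\xi\ge0$ by*

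$$
\coth\xi-1/\xi=\sqrt b\,|v_f|/\omega_f .
$$

*Steady states exist for all small $a$. As $a\to0$, all of them satisfy*

$$
\frac bT\,e^{b/T}=\frac32\Big(\frac ba\Big)^{3/2}\frac{b-\omega_f}{\omega_f}\,\frac{\sinh\xi}{\xi}\,(1+o(1)),\qquad
u=\frac{\xi T}{2\sqrt b}\frac{v_f}{|v_f|}+o(T). \tag{8}
$$

*For $v_f=0$, read $\sinh\xi/\xi=1$ and $u=o(T)$.*

Formula (8) has no adjustable constant and contains neither $\eta$ nor $\gamma$. It gives $T\sim\frac23\,b/\ln(b/a)$. The prediction (1), made for the filter, gives $\frac47\,b/\ln(b/a)$.

## III. EXIT FLUXES AT LARGE MASS

We measure the departure from equilibrium by

$$
\Sigma(f)=\iiint|z|\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2d\sigma\,dv\,dv_* .
$$

This is at most Boltzmann's entropy production, because $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. The following inequality is proved in Appendix B.

**Lemma 5.** *There are absolute constants $\delta_0,C>0$ with the following property. If no ball of radius $\ell$ carries mass greater than $\delta_0\rho$, then some Maxwellian satisfies*

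$$
\int(\sqrt f-\sqrt M)^2\le C\,\Sigma(f)/(\rho\ell).
$$

For the rest of this section, $\Lambda$ is large, $c_0>0$ is fixed, and

$$
\rho\ge c_0\Lambda,\qquad m_{14}\le\Lambda/c_0 . \tag{9}
$$

In particular $u$ and $T$ are bounded.

### A. Warm or concentrated

**Lemma 6.** *Under (9), one of the following holds, with $C$ depending only on $c_0$.*

(i) *For some Maxwellian $M$, $\ \int\langle v\rangle^2(\sqrt f-\sqrt M)^2\le C\Lambda^{-1/2}(1+\Sigma)$.*

(ii) *For some $x$ with $|x|\le C$, $\ \int_{|v-x|>\Lambda^{-1/8}}\langle v\rangle^2f\le C\Lambda^{-1/2}(1+\Sigma)$.*

*Proof.* If $\Sigma\ge\Lambda^{3/2}$, then (i) holds with $M=e^{-|v|^2}$. Assume otherwise, and put $\ell=\Lambda^{-1/4}$. By (9), the region $|v|>\Lambda^{1/8}$ contributes at most $C\Lambda^{-1/2}$ to $m_2$. On its complement, $\langle v\rangle^2\le2\Lambda^{1/4}$.

Suppose Lemma 5 applies. Then $\int(\sqrt f-\sqrt M)^2\le C\Lambda^{-3/4}\Sigma=o(\rho)$. So $M$ has mass $\rho(1+o(1))$, at least half of it in a fixed ball. Its drift and temperature are therefore bounded, and its tail beyond $\Lambda^{1/8}$ also contributes at most $C\Lambda^{-1/2}$. This gives (i).

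Otherwise a ball $B=B(x,\ell)$ carries mass greater than $\delta_0\rho$, and $x$ is bounded by (9). Let $\Phi(R)=\int_{|v-x|>R}f$. For $R\ge4\ell$, let $S$ be the set of $(v,v_*,\sigma)$ with $v\in B$ and $|v_*-x|>R$. On $S$ we have $|z|\ge3R/4$, so

$$
\delta_0\rho\,\Phi(R)\le\int_Sff_*\le2\int_Sf'f_*'+\frac{C\Sigma}R .
$$

Exchange the incoming and outgoing velocities in the last integral. It then counts collisions with $|z|\ge3R/4$ and $v'\in B$. In such a collision, one incoming particle is farther than $R/3$ from $x$. The probability that $v'\in B$ is at most $C\ell^2/R^2$, since $v'$ is uniform on a sphere of diameter $|z|$. Therefore

$$
\Phi(R)\le\frac{C\Sigma}{\rho R}+C\frac{\ell^2}{R^2}\,\Phi(R/3).
$$

Eight iterations starting from $R=\Lambda^{-1/8}$ give $\Phi(\Lambda^{-1/8})\le C(\Lambda^{-7/8}\Sigma+\Lambda^{-1})$. Inserting the weight as before gives (ii). ∎

### B. Particles leave through the nearest part of the sink

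The next bounds have the Arrhenius form familiar from evaporative cooling [8]. Put

$$
L=\ln\Lambda,\qquad \Delta=\Lambda^{-1/3}(1+\Sigma).
$$

**Lemma 7.** *Assume (9), fix $\delta\in(0,1)$, and let $\Lambda$ be large enough. For $0\le R\le R_0+2$,*

$$
\int_{|v-u|>R+\delta}\langle v\rangle^2f\le C_\delta\Lambda\exp\Big(-\frac{R^2}{\max(T,L^{-3/2})}\Big)+\Delta . \tag{10}
$$

*If $T\ge L^{-3/2}$, then*

$$
\int Df\ge c_\delta\Lambda\, e^{-(r(u)+\delta)^2/T}-\Delta . \tag{11}
$$

*There is $T_\delta>0$ such that $T\le T_\delta$ implies*

$$
\int Df\,|v-u|^2\le\big(r(u)^2+\delta\big)\int Df+C_\delta\Delta . \tag{12}
$$

*Proof.* If $\Delta\ge\Lambda L$, then (10) and (11) are trivial. Otherwise the error in Lemma 6 is $C\Lambda^{-1/6}\Delta\le C\Lambda^{5/6}L$.

In case (ii), $|u-x|+T\le\Lambda^{-1/13}$. Then (10) holds, and the hypothesis of (11) is not met.

In case (i), the Cauchy-Schwarz inequality shows that the parameters of $M$ satisfy $|u_M-u|+|T_M-T|\le\Lambda^{-1/13}$, and that its mass is $\rho(1+o(1))$. We use

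$$
\tfrac12M-(\sqrt f-\sqrt M)^2\le f\le2M+2(\sqrt f-\sqrt M)^2 .
$$

The weighted mass of $M$ outside $B(u_M,R+\delta/2)$ is at most $C_\delta\Lambda e^{-(R+\delta/4)^2/T_M}$. Since $T_M\le(1+o(1))\max(T,L^{-3/2})$ and $R$ is bounded, (10) follows.

For (11), take a point $y\in K$ nearest to $u$. The function $y\mapsto\int_{B(y,\delta/4)}D$ is continuous and positive on $K$, hence bounded below on bounded subsets of $K$. On that ball, $M\ge c\Lambda e^{-(r(u)+\delta/2)^2/T_M}$. As $T_M/T\to1$, (11) follows.

For (12), choose $\delta'$ such that $(r+3\delta')^2\le r^2+\delta/2$ for all $r\le R_0$. Apply (10) with $\delta'$ and $R=r(u)+2\delta'$. If $T<L^{-3/2}$, its right side is at most $C_\delta\Delta$. If $T\ge L^{-3/2}$, then by (11) it is at most

$$
C_\delta e^{-3\delta'^2/T}\Big(\int Df+\Delta\Big)+\Delta .
$$

Split the integral in (12) at $|v-u|=r(u)+3\delta'$ and take $T_\delta$ small. ∎

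## IV. THE TWO REGIMES

We need the following a priori bounds, proved in Appendix A.

**Lemma 8.**

(a) *Replace $D$ by $D+\kappa$, with $0\le\kappa\le1$, and let $\eta\ge\eta_0$. Steady states exist if $\kappa>0$. Every steady state satisfies*

$$
m_k\le C_k(1+\rho),\qquad \|f\|_\infty\le C_\eta(1+\rho)^7,\qquad \Sigma\le C\eta\ln\rho\quad(\rho\ge2).
$$

*The constants do not depend on $\kappa$, and depend on $D$ only through $D_0,D_1,R_0$. Only $C_\eta$ depends on $\eta$.*

(b) *Let a solution of (2) have $\rho\le\Lambda$ on $[0,t_1]$, with $\Lambda\ge2$. Then $m_2\le C\Lambda$ there. For every interval $J\subset[0,t_1]$,*

$$
\int_J\!\int Df\langle v\rangle^2\le C(\Lambda+|J|),\qquad \int_J\Sigma\le C(\Lambda+|J|)\ln\Lambda .
$$

*If $\rho\ge c_0\Lambda$ on $[t-1,t]\subset[0,t_1]$, then $m_{14}(t)\le C\Lambda$. Here $C$ may depend on $\eta$, $c_0$ and the initial datum.*

### A. Existence of steady states

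Necessity in Theorem 1(a) is (5). For sufficiency, let $\theta>1$ and let $f_\kappa$ be steady states with damping $D+\kappa$, $\kappa>0$. They satisfy

$$
\int Df_\kappa+\kappa\rho=\eta .
$$

Suppose that $\rho\to\infty$ along a sequence of values of $\kappa$. With $\Lambda=\rho$, Lemma 8(a) gives (9) and $\Delta\to0$. Since $\int Df_\kappa\le\eta$, (11) forces $T\to0$. Balancing $|v-u|^2$ and using (12), we get

$$
\eta V(u)=\int Df_\kappa|v-u|^2+\tfrac32\kappa\rho T\le\eta\big(r(u)^2+\delta\big)+o(1)
$$

for every $\delta>0$. This is impossible, because $\theta>1$ implies $\min(V-r^2)>0$.

The masses are therefore bounded. By Lemma 8(a), the $f_\kappa$ are bounded in $L^\infty$ and in every moment. As $\kappa\to0$, a subsequence converges weakly in every polynomially weighted $L^1$ space. The products $f_\kappa\otimes f_\kappa$ converge weakly too, so the limit is a steady state of (2). This proves Theorem 1(a).

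### B. Growth of the mass

Fix a solution and $c_0>0$. Consider intervals $I=[t_0,t_1]$ and numbers $\Lambda\to\infty$ such that

$$
\sup_{[0,t_1]}\rho\le\Lambda,\qquad \inf_I\rho\ge c_0\Lambda,\qquad |I|\le\Lambda/c_0 . \tag{13}
$$

We claim that

$$
\rho(t_1)-\rho(t_0)\le\eta(1-\theta)|I|+o(\Lambda). \tag{14}
$$

Since $\dot\rho\le\eta$, we have $t_0\ge(c_0\Lambda-\rho(0))/\eta$, and $\rho\ge c_0\Lambda/2$ during a time $c_0\Lambda/2\eta$ before $t_0$. By Lemma 8(b), (9) holds, with a smaller constant, on $I^+=[t_0-c_0\Lambda/4\eta,\,t_1]$. Moreover

$$
\int_{I^+}\!\int Df\langle v\rangle^2\le C\Lambda,\qquad\int_{I^+}\Delta\le C\Lambda^{2/3}L . \tag{15}
$$

The thermal energy $E=\frac32\rho T$ obeys

$$
\dot E=\eta V(u)-\int Df|v-u|^2\le C . \tag{16}
$$

First, $\sup_IT\to0$. Indeed, suppose $T(t)\ge\varepsilon$ at some $t\in I$. By (16), $T\ge c\varepsilon$ on an interval $[t-c_\varepsilon\Lambda,t]\subset I^+$. Integrating (11) over this interval gives an exit flux of order $\Lambda^2$, contrary to (15).

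Hence (12) applies throughout $I$. Put

$$
w(t)=\frac1{r(u(t))^2+\delta},\qquad \theta_\delta=\inf_x\frac{V(x)}{r(x)^2+\delta}.
$$

Combining (12) and (16) gives

$$
\dot\rho=\eta-\int Df\le\eta(1-\theta_\delta)+w\dot E+C_\delta\Delta .
$$

By (3), $|\dot u|\le C\Lambda^{-1}\big(1+\int Df\langle v\rangle^2\big)$. Since $r$ is Lipschitz, (15) gives $\int_I|\dot w|\le C_\delta$. Integration by parts then yields

$$
\Big|\int_Iw\dot E\Big|\le C_\delta\sup_IE=o(\Lambda).
$$

Finally, $1/\theta\le1/\theta_\delta\le1/\theta+\delta/V_0$. Letting $\delta\to0$ proves (14).

*Proof of Theorem 1(b).* Call $t_1$ a record time if $\rho(t_1)=\max_{[0,t_1]}\rho$. If the mass is unbounded, take record times with $\Lambda=\rho(t_1)\to\infty$, and put $t_0=t_1-\Lambda/2\eta$. Then (13) holds. For $\theta>1$, (14) gives $\rho(t_1)<\rho(t_0)$, a contradiction. The energy is bounded by Lemma 8(b).

*The growth rate in Theorem 1(c).* Let $\theta\le1$, and suppose $\beta=\limsup\rho(t)/t>0$. Choose record times with $\rho(t_1)/t_1\to\beta$, and put $\Lambda=\rho(t_1)$. For small $c_0$, let $t_0$ be the last earlier time at which $\rho=c_0\Lambda$. Then (13) holds, and (14) gives $(1-c_0)\beta\le\eta(1-\theta)$.

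Letting $c_0\to0$ and using (6), we obtain $\rho(t)/t\to\eta(1-\theta)$. If $\theta<1$, inserting this limit into (6) gives $u(t)\to u_*$. This holds for every minimizer, so the minimizer is unique.

### C. The cooling law

Let $\theta<1$ and $m=\eta(1-\theta)$. The choice $I=[t_1/2,t_1]$, $\Lambda=2\eta t_1$ satisfies (13), so (15) is available. Put $\tau=t_1/L$. On $[t_1-n\tau,t_1]$, for any fixed $n$,

$$
r(u)=r_*+o(1),\qquad E=\big(\tfrac32+o(1)\big)\,m\tau\,TL .
$$

Fix $0<\varepsilon<r_*^2/3$.

Suppose $T(t_1)L\ge r_*^2+3\varepsilon$ along a sequence $t_1\to\infty$. By (16), $TL\ge r_*^2+2\varepsilon$ on $[t_1-c_\varepsilon\tau,t_1]$. There, (11) with small $\delta$ gives $\int Df\ge\Lambda^c-\Delta$ for some $c>0$. The integrated exit flux is then at least of order $\Lambda^{1+c}/L$, contrary to (15).

Suppose instead that $T(t_1)L\le r_*^2-3\varepsilon$ along a sequence. Let $t_2$ be the earliest time in $[t_1-n\tau,t_1]$ such that $E\le E(t_1)+\varepsilon m\tau$ on all of $[t_2,t_1]$. On this interval $TL\le r_*^2-2\varepsilon$.

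Apply (10) with $R^2=r_*^2-\varepsilon$ and $\delta$ so small that $R+\delta<r(u)$. It gives $\int Df\langle v\rangle^2\le C(\Lambda^{-c}+\Delta)$, and by (15) the time integral of this is $o(\tau)$. So (16) gives

$$
E(t_1)\ge E(t_2)+\eta V_0(t_1-t_2)-o(\tau).
$$

If $t_2>t_1-n\tau$, then $E(t_2)=E(t_1)+\varepsilon m\tau$, which contradicts this inequality. If $t_2=t_1-n\tau$, then $E(t_1)\ge\eta V_0n\tau-o(\tau)$. For large $n$ this contradicts $E(t_1)\le2mr_*^2\tau$.

Hence $T(t)\ln t\to r_*^2$, and Theorem 1 is proved. ∎

### D. The temperature of the warm cascade

*Proof of Theorem 2.* Take $\Lambda=\rho$. By Lemma 8(a), (9) holds, and the error in Lemma 6 is at most $C\eta\rho^{-1/2}\ln\rho\le C\eta\rho^{-2/5}$. Case (ii) would give

$$
\eta V_0\le\eta V(x)=\int Df|v-x|^2\le\eta\rho^{-1/4}+C\eta\rho^{-2/5},
$$

which is false for large $\rho$. So case (i) holds, and this is the first estimate.

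Since $\int Df\langle v\rangle^2=\eta(1+\omega_f)$, the Cauchy-Schwarz inequality gives $\int D\langle v\rangle^2|f-M|\le C\eta\rho^{-1/5}$. The second estimate now follows from (3). ∎

*Proof of Corollary 3.* As usual for exponential families, consider

$$
\Psi(\lambda)=\int\big(De^{\lambda\cdot\phi}-s\,\lambda\cdot\phi\big)\,dv,\qquad\lambda\in\mathbb R^5 .
$$

This function is convex and lower semicontinuous. It is finite exactly when the coefficient of $|v|^2$ is negative, and there it is smooth with positive definite Hessian.

It tends to $+\infty$ along every ray. Let $\lambda\neq0$ be the direction of the ray. If $\lambda\cdot\phi>0$ somewhere on $K$, the first term grows exponentially. Otherwise $\lambda\cdot\phi$ is a negative constant, or a negative multiple of $|v-x|^2-q$ with $q\le r(x)^2$. Then $\theta>1$ gives $\int s\,\lambda\cdot\phi<0$, and the second term grows linearly.

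So $\Psi$ has a unique critical point $\lambda_*$, and $M_*=e^{\lambda_*\cdot\phi}$. A steady state has $\rho\ge\eta/D_1$. Writing $M/\eta=e^{\lambda\cdot\phi}$, Theorem 2 gives $|\nabla\Psi(\lambda)|\le C\eta^{-1/5}$. Convexity and the positive Hessian give $|\lambda-\lambda_*|\le C\eta^{-1/5}$. The first estimate of Theorem 2 completes the proof. ∎

Corollary 4 is proved in Appendix C.

## V. CONCLUSIONS

For hard spheres with bounded damping, the single number (4) decides whether a steady state exists. For $\theta>1$, steady states of large mass are warm cascades. Their temperature is asymptotically independent of the flux, as anticipated in [4], and follows from five balance laws. For $\theta<1$, the gas retains the fraction $1-\theta$ of the injected particles in a drifting cloud that cools logarithmically.

Three points remain open here.

- We have not proved uniqueness of the steady state. Our estimates hold for every steady state.
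- At $\theta=1$ we prove only that there is no steady state and that $\rho=o(t)$.
- For the instantaneous filter we prove only nonexistence when $\theta\le1$ and the growth bound (6). The converse statements and (8) are proved for finite damping rates.

## APPENDIX A: A PRIORI BOUNDS

**Moments.** For even $k\ge4$, Povzner's inequalities [9] give

$$
\int Q\langle v\rangle^k\le Cm_2m_{k-1},\qquad
\int Q\langle v\rangle^k\le-c\rho\,m_{k+1}+Cm_2m_k . \tag{A1}
$$

The classical construction [10] then gives a unique global solution for data with all moments finite. One truncates $|z|$ and propagates the moments by the first inequality. One removes the truncation using $\frac d{dt}\|f-g\|\le Cm_3(f+g)\|f-g\|$ in $L^1(\langle v\rangle^2)$. In this estimate the source cancels and the damping has the favourable sign.

We always have

$$
\int Df\langle v\rangle^2\ge D_0\big(m_2-\langle R_0\rangle^2\rho\big),\qquad m_{k+1}\ge m_k^{1+1/k}\rho^{-1/k}.
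$$

A steady state has $\eta\le(D_1+1)\rho$, so (3) gives $m_2\le C\rho$. Then (A1) gives $m_{k+1}\le Cm_k+C$, and hence $m_k\le C_k(1+\rho)$.

In Lemma 8(b), (3) gives $m_2\le C\Lambda$ and the bound on the integrated exit flux. While $\rho\ge c_0\Lambda$, the ratio $y=m_{14}/\Lambda$ satisfies $\dot y\le\Lambda(-cy^{15/14}+Cy+C)$. It is therefore bounded after unit time.

**Pointwise bounds.** We follow Carleman [11]. Let $\Pi(f)$ be the supremum, over all slabs, of the mass in the slab divided by its width. Let $N(f)=\sup_x\int f/|v-x|$. Then

$$
\Pi(Q^+)\le\rho^2,\qquad N(Q^+)\le2\rho^2,\qquad \|Q^+\|_\infty\le C\,\Pi(f)N(f). \tag{A2}
$$

The first two are Archimedes' and Newton's theorems for the uniform measure on a sphere of diameter $|z|$. The third follows from Carleman's representation

$$
Q^+(v)=C\int\frac{f(v')}{|v-v'|}\int_{H}f\,dA\,dv',
$$

where $H$ is the plane through $v$ orthogonal to $v'-v$.

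If $m_2\le C\Lambda$, the total loss rate on the support of $s$ is at most $C\Lambda$. Hence $f\ge cs/\Lambda$ in a steady state, or for $t\ge1$, and so $\nu\ge c/\Lambda$ everywhere. Apply (A2) successively, in the steady equation or in Duhamel's formula. This gives $\Pi(f)+N(f)\le C\Lambda^3$ and then $\|f\|_\infty\le C\Lambda^7$. On $0\le t\le1$ the same argument works with $\nu\ge0$.

**Entropy.** Test the equation with $1+\ln f_\varepsilon$, where $f_\varepsilon=f+\varepsilon e^{-|v|^2}$. Replacing $Q(f,f)$ by $Q(f_\varepsilon,f_\varepsilon)$ costs $O(\varepsilon|\ln\varepsilon|)$, so the H theorem applies as $\varepsilon\to0$. We use $\int s\ln f\le\ln\rho+\int s\ln s$, which is Jensen's inequality, and $-f\ln f\le|v|^2f+e^{-|v|^2}$. The result, in integrated form, is

$$
\frac d{dt}\int f\ln f+\Sigma\le\eta(\ln\rho+C)+\int(D+\kappa)f|v|^2+C .
$$

In a steady state the last integral equals $\eta\omega_f$. In Lemma 8(b), the moment and pointwise bounds give $|\int f\ln f|\le C\Lambda\ln\Lambda$. Both estimates on $\Sigma$ follow.

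**Steady states for $\kappa>0$.** We use the dynamical fixed-point method of [12]. We have $\dot m_2\le C-\kappa m_2$ and, by (A1), $\dot m_k\le Cm_2m_{k-1}+C-\kappa m_k$. The total loss rate is at least $\kappa$.

Using (A2), we can therefore choose upper bounds successively for $m_2$, the higher even moments, $\Pi$, $N$ and $\|f\|_\infty$ that the flow preserves. They define a nonempty, convex, weakly compact subset of $L^1$.

On this set the solutions are uniformly Lipschitz in time in $L^1$. The flow is weakly continuous, by weak convergence of tensor products and uniqueness. The Schauder-Tychonoff theorem gives a solution of period $2^{-j}$ for each $j$. Any weak limit point of these is a steady state. ∎

## APPENDIX B: PROOF OF LEMMA 5

The proof combines a local expansion with a monotone flow, as in the stability theory of Sobolev inequalities [13]. The heat-flow monotonicity is the one used for Strichartz norms in [14].

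Normalize $\rho=1$, and put $g=\sqrt f$ and $G=g\otimes g$. All norms are $L^2$ norms. Let $P$ be the average over rotations of $z$ at fixed $v+v_*$. It is an orthogonal projection, and

$$
\Sigma=2\,\big\||z|^{1/2}(1-P)G\big\|^2 .
$$

Maximize $\alpha=\langle g,g_0\rangle$ over square roots $g_0$ of Maxwellians of unit mass. The maximum is attained, because $\alpha>0$ and $g_0\rightharpoonup0$ when its parameters degenerate. Write $g=\alpha g_0+h$ and $d=\|h\|=\sqrt{1-\alpha^2}$. Maximality makes $h$ orthogonal to $g_0\phi$.

**Local bound.** The linearized collision operator for Maxwell molecules has a spectral gap [15]. In the present notation, this says that

$$
\|(1-P)(g_0\otimes h+h\otimes g_0)\|\ge\lambda_0\|h\|\qquad\text{for }h\perp g_0\phi .
$$

By scaling, $\lambda_0>0$ is an absolute constant. Since $P$ fixes $g_0\otimes g_0$,

$$
\|(1-P)G\|\ge\alpha\lambda_0d-d^2\ge\lambda_0d/2\qquad\text{if }d\le d_0:=\min(1/2,\lambda_0/4).
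$$

**Global bound.** With $F=f\otimes f$, we have $\|(1-P)G\|^2=1-\int d\mathcal R\int\sqrt{F\cdot F\circ\mathcal R}$, where $\mathcal R$ runs over the rotations of $z$. These are isometries of $\mathbb R^6$, so they commute with the heat flow. By the Cauchy-Schwarz inequality, $\|(1-P)G\|$ does not increase when $f$ evolves by the heat equation.

Along that flow, $d$ is continuous and tends to zero. If initially $d>d_0$, stop the flow when $d=d_0$ and apply the local bound. In all cases,

$$
d\le C_1\|(1-P)G\|,\qquad C_1=2/(\lambda_0d_0). \tag{B1}
$$

**Small relative velocities.** The indicator $\zeta=\mathbf 1_{|z|<\ell}$ commutes with $P$. By hypothesis, $\|\zeta G\|\le\sqrt{\delta_0}$. Also

$$
G-\alpha^2g_0\otimes g_0=g\otimes h+h\otimes\alpha g_0 ,
$$

and on any ball of radius $\ell$ the norms of $g$ and $\alpha g_0$ are at most $\sqrt{\delta_0}$ and $\sqrt{\delta_0}+d$. Hence

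$$
\|\zeta(1-P)G\|\le\min\big\{\sqrt{\delta_0},\ (2\sqrt{\delta_0}+d)\,d\big\}.
$$

Choose $\delta_0$ with $4C_1(1+C_1)\sqrt{\delta_0}\le1$. Use the first bound when $d\ge2C_1\sqrt{\delta_0}$, and the second otherwise. In both cases $C_1\|\zeta(1-P)G\|\le d/2$. Then (B1) gives

$$
d\le2C_1\|(1-\zeta)(1-P)G\|\le2C_1\sqrt{\Sigma/2\ell}.
$$

Take $M=\alpha^2g_0^2$ and restore $\rho$. ∎

## APPENDIX C: PROOF OF COROLLARY 4

Existence follows from (7). Balancing $b-|v|^2$ and using Lemma 8(a), we get

$$
\eta(b-\omega_f)\le b\gamma\int_{|v|^2\le a}f\le Ca^{3/2}(1+\rho)^7 .
$$

So $\rho\ge ca^{-3/14}$, and Theorem 2 applies uniformly in $a$. The drift and temperature of $M$ differ from those of $f$ by $O(a^{c})$ for some $c>0$. This error is negligible in (8), so from now on we write $M=Ae^{-|v-u|^2/T}$.

Split $DM/\eta=\mu_-+\mu_+$ into its parts on the inner and outer sinks, and let $|\mu_\pm|$ be their masses. The moments of the sum tend to $(1,v_f,\omega_f)$. Since the mass of $M$ diverges while $|\mu_+|$ stays bounded, $T\to0$. The moment of $b-|v|^2$ shows that $|\mu_-|\ge c$.

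For every $\delta>0$,

$$
|\mu_-|\le CAe^{-(|u|-\sqrt a)_+^2/T},\qquad |\mu_+|\ge c_\delta Ae^{-((\sqrt b-|u|)_++\delta)^2/T}.
$$

As $|\mu_+|\le C|\mu_-|$, it follows that $\limsup|u|\le\sqrt b/2$. The radial density of $\mu_+$ therefore has logarithmic derivative at most $-c/T$, and $\mu_+$ concentrates, with its moments, at $|v|=\sqrt b$. The energy and mass balances give

$$
|\mu_+|\to\omega_f/b,\qquad|\mu_-|\to1-\omega_f/b . \tag{C1}
$$

On the sphere $|v|=k$, the mean velocity under $M$ is $k\,\mathcal L(2k|u|/T)\,u/|u|$, where $\mathcal L(x)=\coth x-1/x$. Since $x\mathcal L'(x)$ is bounded, the momentum balance gives

$$
\frac{\omega_f}{\sqrt b}\,\mathcal L\Big(\frac{2\sqrt b\,|u|}T\Big)\frac u{|u|}\to v_f .
$$

Because $\sqrt b\,|v_f|/\omega_f<1$, this proves the formula for $u$. In particular $|u|^2/T\to0$. Direct integration now gives

$$
\eta|\mu_-|=\gamma A\,\frac{4\pi}3a^{3/2}e^{O(a/T)+o(1)},\qquad
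\eta|\mu_+|=\gamma A\,2\pi\sqrt b\,Te^{-b/T}\,\frac{\sinh\xi}\xi\,(1+o(1)).
$$

By (C1), their ratio has a finite positive limit. This first shows that $1/T=O(\ln(1/a))$, so $a/T\to0$. The ratio then yields (8). ∎
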